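\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Subintegral extensions with prescribed completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a Noetherian domain $S$ has enough differentials, then every primary nilpotent thickening of $S$ of the same characteristic is analytically isomorphic to a Noetherian subring over which $S$ is subintegral. The hypothesis is necessary when $S$ is excellent or has characteristic $0$; in characteristic $0$ it says that $S$ has infinite transcendence degree. As an application we determine all completions of local Noetherian domains having a given complete local ring as normalization.
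\end{abstract}

\maketitle

\section{Introduction}

An integral extension of rings $R\subseteq S$ is {\it subintegral}, in the sense of Swan \cite{Swan}, if it induces a bijection on prime spectra and isomorphisms on all residue fields. Given a Noetherian domain $S$, one can ask how freely the local algebra of a Noetherian subring $R$ can be prescribed subject to $R\subseteq S$ being subintegral. Olberding takes up this question in \cite{OlbSub}, using a construction from \cite{OlbCounter} that descends from work of Ferrand and Raynaud \cite{FR} and Goodearl and Lenagan \cite{GL}. Let $F$ be the quotient field of $S$, let $K$ be a torsion-free $S$-module, and put $FK=F\otimes_SK$. A subring $R$ is {\it strongly twisted by $K$} if, for some derivation $D:F\to FK$,
\begin{itemize}
\item[(a)] $R=S\cap D^{-1}(K)$;
\item[(b)] $D(F)$ spans $FK$ over $F$; and
\item[(c)] $S\subseteq \Ker D+sS$ for every $0\ne s\in S$.
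\end{itemize}
If $S$ is local and $K$ is finitely generated, such a ring is Noetherian, and its completion is the Nagata idealization $\wh S\star\wh K$. The main results of \cite{OlbSub} express the fiber cones, Hilbert functions and local cohomology of contracted ideals of $R$ in terms of $S$ and $K$, and bound their reduction numbers.

Two things limit the invariants that can be prescribed in this way. First, the existence theorem for strongly twisted subrings (\cite[Theorem 3.5]{OlbCounter}, or slightly more generally \cite[Theorem 1.5]{OlbMono}) requires that $F$ have positive characteristic and that $\dim_F\Omega_{F/k}=|F|$ for a countable subfield $k$. In characteristic $0$, the Noetherian examples in \cite{OlbCounter,OlbSub,OlbAR} have dimension at most $2$. Second, the kernel of $\wh R\to\wh S$ is always a split ideal of square zero. So, for instance, if $S$ is regular with infinite residue field, the maximal ideal of $R$ has reduction number at most $1$ \cite[Corollary 3.4]{OlbSub}.

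In this article we remove both limitations. For a domain $S$ that is not a field, set
$$\delta(S)=\dim_F\Omega_{F/\mathbb Z},\qquad \gamma(S)=\mbox{the least cardinality of a generating set of the $S$-module $F$}.$$
We say that $S$ has {\it enough differentials} if $\delta(S)\ge\gamma(S)$. In characteristic $0$ this means just that $F$ has infinite transcendence degree over $\mathbb Q$, so it holds whenever $S$ is uncountable. Our main result, proved in Sections 2--4, is

\medskip

{\bf (1.1)} {\it Realization of thickenings.} Let $S$ be a Noetherian domain, not a field, that has enough differentials. Let $B$ be a Noetherian ring with a single associated prime $N$, such that $B/N=S$ and $\ch B=\ch S$. Then there are a Noetherian subring $R$ of $S$, with $R\subseteq S$ subintegral, and a faithfully flat lift $R\to B$ of the inclusion, such that
$$R/I\cong B/IB\quad\mbox{for every nonzero ideal $I$ of $R$}.$$
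Conversely, let $S$ be a Noetherian domain, not a field, that has characteristic $0$ or is Japanese (for example, excellent). If every such $B$ is realized in this way, then $S$ has enough differentials.

\medskip

The ideal $N$ may have any index of nilpotence, and $B\to S$ need not split. Every nonzero ideal $I$ of $R$, contracted or not, has exactly the local invariants of $IB$ (Section 5). The same condition on $S$ gives strongly twisted subrings in every characteristic and dimension, for every module whose rank is allowed by (b) (Theorem~\ref{twisted}).

For complete rings, (1.1) leads to a classification with no hypothesis on differentials. The following is the case of Theorem~\ref{complete} in which $S$ is normal.

\medskip

{\bf (1.2)} {\it Completions with a given normalization.} Let $S$ be a complete local Noetherian normal domain of positive dimension with residue field $k$. A complete local Noetherian ring $T$ is the completion of a local Noetherian domain with normalization $S$ if and only if
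\begin{itemize}
\item[(i)] $T$ has a single associated prime $P$, and $\ch T=\ch S$;
\item[(ii)] the normalization of $T/P$ is isomorphic to $S$; and
\item[(iii)] $P=0$ in case $\ch S=p>0$ and $[k:k^p]<\infty$.
\end{itemize}

\medskip

Section 7 gives a similar classification for every one-dimensional local Noetherian domain $S$ with $\delta(S)$ infinite.

Lech \cite{Lech} characterized the completions of local Noetherian domains, but without prescribing the normalization; (1.2) prescribes both rings. The closest precedents we know are one-dimensional. Bennett's quasi-algebrization \cite{Bennett} realizes nilpotent thickenings of discrete valuation rings in characteristic $p$ under an inseparability hypothesis. In \cite{OlbAR}, Olberding studies which discrete valuation rings are normalizations of analytically ramified domains, by way of square-zero thickenings.

Our method is to intersect $B$ with a dense coefficient field of its total ring of quotients. When $B=S\star K$, a coefficient field is the graph of a derivation, so this extends the construction of \cite{FR,OlbCounter}. We find the field by choosing a new independent element in each member of a transfinite list of cosets. That device is familiar from the work of Heitmann \cite{Heitmann} and its successors, such as \cite{CL,LR}. Here the elements are chosen to have independent differentials in $F$, which allows us to keep the quotient field fixed.

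\medskip

{\it A note on generality.} We also treat certain non-Noetherian rings $B$, so as to include the subrings strongly twisted by modules over a valuation ring in \cite[Section 7]{OlbSub}. We do not consider the weaker notion of twisting along a multiplicatively closed set. In characteristic $p$ we prove the converse in (1.1) only for Japanese domains. Example~\ref{counter} shows that the classifications of Sections 6 and 7 do not extend in the obvious way to non-complete rings of dimension $3$.

\medskip

{\it Notation and terminology.} Rings are commutative with identity. Throughout, $S$ is a domain that is not a field, and $F$ is its quotient field. We write $\Omega_A$ for $\Omega_{A/\mathbb Z}$, and abbreviate $\delta(S)$ and $\gamma(S)$ to $\delta$ and $\gamma$. Note that $\aleph_0\le\gamma\le|F|$, and that $\delta$ is the cardinality of a transcendence basis of $F$ in characteristic $0$ and of a $p$-basis in characteristic $p$ \cite[Theorem 26.5]{Ma}. A domain is {\it Japanese} if its integral closure in each finite extension of its quotient field is a finite module. The idealization $S\star K$ is $S\oplus K$ with product $(s,k)(s',k')=(ss',sk'+s'k)$. In characteristic $p$, if $q$ is a power of $p$, then $A^q$ is the subring of $q$-th powers of a ring $A$.

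\section{Subrings modeled on a thickening}

\begin{defn}
A {\it thickening} of $S$ is a ring $B$, together with a surjection $B\to S:b\mapsto\bar b$, such that the kernel $N$ is nilpotent, every element of $B\setminus N$ is a nonzerodivisor, and $\ch B=\ch S$. It is {\it admissible} if $B/bB$ is Noetherian for all $b\in B\setminus N$.
\end{defn}

The Noetherian thickenings are the rings $B$ in (1.1), and they are admissible. If $K$ is torsion-free, then $S\star K$ is a thickening. If $S$ has an admissible thickening, then every proper quotient of $S$ is Noetherian, and hence so is $S$. For this section and the next we fix the following notation.

\begin{quote}{\it $B$ is a thickening of $S$ with kernel $N$; $n$ is a positive integer with $N^n=0$; and $Q=B_N$.}\end{quote}

The ring $Q$ contains $B$. It is quasilocal, its maximal ideal $NQ$ is nilpotent, and its residue field is $F$; we write $x\mapsto\bar x$ for the residue map. Since $\ch Q=\ch F$, the ring $Q$ contains the prime field. An element $b\in B$ is a unit if and only if $\bar b$ is a unit of $S$. Moreover, for $b,c\in B$,
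\begin{equation}\label{power}
\bar c\in\bar bS\quad\Longrightarrow\quad c^n\in(bB+N)^n\subseteq bB.
\end{equation}

\begin{defn}
A subring $R$ of $S$ is {\it modeled on $B$} if it has quotient field $F$ and there is a ring homomorphism $f:R\to B$, lifting the inclusion $R\subseteq S$, that induces an isomorphism $R/cR\to B/f(c)B$ for every $0\ne c\in R$.
\end{defn}

In this situation we regard $B$ as an $R$-algebra through $f$. The ideal correspondence below parallels the one for analytic extensions in \cite[Proposition 2.4]{OlbCounter}.

\begin{thm}\label{basic}
Suppose that $R$ is modeled on $B$.
\begin{itemize}
\item[(1)] The $R$-module $B/f(R)$ is an $F$-vector space, and $f$ is faithfully flat.
\item[(2)] The map $I\mapsto IB$ is a bijection from the nonzero ideals of $R$ to the ideals of $B$ not contained in $N$, and $R/I\cong B/IB$ for each such $I$. In particular, the $I$-adic completions of $R$ and $B$ are isomorphic.
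\item[(3)] The extension $R\subseteq S$ is subintegral, and $R/P\cong S/PS$ for every nonzero prime ideal $P$ of $R$.
\item[(4)] $R$ is Noetherian if and only if $B$ is admissible.
\item[(5)] If $B$ is Noetherian and $N\ne0$, then $S$ is not finite over $R$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $0\ne c\in R$. Then $B=f(R)+cB$ and $cB\cap f(R)=cf(R)$, and $f(c)$ is a nonzerodivisor. So $c$ acts bijectively on $B/f(R)$, which is therefore an $F$-vector space and is flat over $R$. It follows that $B$ is flat and that $L\to L\otimes_RB$ is injective for every $R$-module $L$.

(2) For $0\ne c\in R$, the isomorphism $R/cR\to B/cB$ matches the ideals $I$ containing $c$ with the ideals of $B$ containing $f(c)$, and it gives $R/I\cong B/IB$. It remains to see that $bB$ contains some such $f(c)$ when $b\notin N$. Write $1/\bar b=r/c$ with $r,c\in R$. Then $c\in\bar bS$, so $f(c^n)\in bB$ by (\ref{power}).

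(3) Let $s=a/c\in S$, with $a,c\in R$, and let $b\in B$ lift $s$. Then $(f(a)-f(c)b)^n=0$. Expanding shows that $f(a^n)\in IB$, where $I=(ca^{n-1},c^2a^{n-2},\ldots,c^n)R$. By (2), $a^n\in I$, and division by $c^n$ gives an equation of integral dependence for $s$ over $R$.

By (2), the primes of $B$ other than $N$ are the ideals $PB$, with $P$ a nonzero prime of $R$. They contain $N$. Hence the nonzero primes of $S$ are the ideals $PS$, and $R/P\cong B/PB\cong S/PS$. The zero ideals of $R$ and $S$ both have residue field $F$.

(4) The domain $R$ is Noetherian if and only if $R/I$ is Noetherian for all $I\ne0$. Now apply (2).

(5) If $S$ is finite over $R$, then $cS\subseteq R$ for some $0\ne c\in R$, and so $S=R+cS=R$. Thus $B=f(R)\oplus N$, and $N$ is a divisible $R$-module by (1). Let $a$ be a nonzero nonunit of $R=S$. Since $N$ is a finitely generated ideal and $N=f(a)N$, some element $1-f(a)b$ annihilates $N$. This element lies outside $N$, so it is a nonzerodivisor, and $N=0$.
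\end{proof}

A {\it coefficient field} of $Q$ is a subfield $E$ that maps onto $F$. We call $E$ {\it dense} if $Q=E+bB$ for all $b\in B\setminus N$.

\begin{lem}\label{dense}
If $E$ is a dense coefficient field of $Q$, then the image of $E\cap B$ in $S$ is modeled on $B$.
\end{lem}

\begin{proof}
The ring $A=E\cap B$ maps isomorphically onto its image $R$; let $f$ be the inverse map. By density, $B=A+bB$ for all $b\in B\setminus N$. For $0\ne c\in A$ we have $cB\cap A=c(B\cap E)=cA$, since $c^{-1}\in E$. Thus $A/cA\cong B/cB$.

Next, $bB\cap A\ne0$ for $b\in B\setminus N$. This is clear if $b$ is a unit. Otherwise, as in the proof of \cite[Corollary 2.6]{OlbCounter}, write $b=a+b^2x$ with $a\in A$ and $x\in B$. Then $a=b(1-bx)\in bB$, and $\bar a\neq0$ because $\bar b$ is a nonzero nonunit of $S$. Now given $e\in E$, choose $b\in B\setminus N$ with $be\in B$, and then $0\ne a\in bB\cap A$. We have $ae\in A$. Hence $A$ has quotient field $E$, and $R$ has quotient field $F$.
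\end{proof}

\section{Existence of modeled subrings}

Call a family $(x_i)$ in $Q$ {\it independent} if the differentials $d\bar x_i$ are linearly independent in $\Omega_F$. Define a subring $\Lambda$ of $B$ as follows. In characteristic $0$, let $\Lambda=\mathbb Z$. In characteristic $p$, fix a power $q>1$ of $p$ with $q\ge n$, and let $\Lambda=B^q$. The first lemma is a standard fact from the theory of coefficient fields.

\begin{lem}\label{lift}
Every independent family in $Q$ lies in a coefficient field, and every coefficient field contains $\Lambda$.
\end{lem}

\begin{proof}
Let $(x_i)$ be independent, and put $\mathfrak n=NQ$. We construct ring homomorphisms $\sigma_j:F\to Q/\mathfrak n^j$, lifting the identity of $F$, with $\sigma_j(\bar x_i)=x_i+\mathfrak n^j$ for all $i$. Let $\sigma_1$ be the identity. The field $F$ is separable, hence formally smooth, over its prime field \cite[Theorem 26.9]{Ma}. So $\sigma_j$ lifts to a homomorphism $\tau:F\to Q/\mathfrak n^{j+1}$. The elements $x_i-\tau(\bar x_i)$ lie in the $F$-vector space $\mathfrak n^j/\mathfrak n^{j+1}$. By independence there is a derivation $D:F\to\mathfrak n^j/\mathfrak n^{j+1}$ with $D(\bar x_i)=x_i-\tau(\bar x_i)$ for all $i$. Then $\sigma_{j+1}=\tau+D$ is a ring homomorphism of the required kind, and $\sigma_n(F)$ is a coefficient field containing the $x_i$.

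The second assertion is clear in characteristic $0$. In characteristic $p$, let $E$ be a coefficient field and write $b\in B$ as $e+z$, with $e\in E$ and $z\in\mathfrak n$. Then $b^q=e^q\in E$.
\end{proof}

We next show that density amounts to at most $\delta$ conditions.

\begin{lem}\label{count}
Suppose that $S$ has enough differentials, and that $B$ is admissible or $B=S$. There is a multiplicatively closed set $C\subseteq B\setminus N$ with $|C|\le\delta$ such that
\begin{itemize}
\item[(1)] $bB$ meets $C$ for every $b\in B\setminus N$; and
\item[(2)] for each $c\in C$, the $\Lambda$-module $Q/cB$ is generated by at most $\delta$ elements.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\gamma$ generators of the $S$-module $F$, lift a denominator of each to $B$, and let $C$ be the multiplicatively closed set generated by the lifts. Then $|C|\le\gamma\le\delta$ and $F=\bigcup_{c\in C}\bar c^{\,-1}S$. If $b\notin N$, then $1/\bar b\in\bar c^{\,-1}S$ for some $c\in C$, and $c^n\in bB$ by (\ref{power}). This proves (1), and shows that $Q=\bigcup_{c\in C}c^{-1}B$.

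Call a $\Lambda$-module {\it small} if it is generated by at most $\delta$ elements. As $\delta$ is infinite, smallness passes to quotients, extensions, and sums of at most $\delta$ submodules. We claim that $F$ is small. In characteristic $0$, this holds because $|F|=\delta$. In characteristic $p$, the monomials in a $p$-basis span $F$ over $F^q$, and there are $\delta$ of them; also $F^q$ is generated over $S^q$, the image of $\Lambda$, by $\gamma$ elements. This proves the claim, and with it (2) when $B=S$.

Suppose that $B$ is admissible. Then $S$ is Noetherian, so the image of $\Lambda$ in $S$ is a Noetherian ring. Now $F$ is a union of at most $\delta$ finitely generated $\Lambda$-submodules, and each of them meets $S$ in a finitely generated submodule. Hence $S$ is small. For $c\in C$, the powers of $N$ give a finite filtration of the Noetherian ring $B/cB$ whose factors are finitely generated $S$-modules. Hence $B/cB$ is small. Finally, $Q/cB$ is the sum of the submodules $c_1^{-1}B/cB\cong B/cc_1B$ with $c_1\in C$, so it is small.
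\end{proof}

\begin{lem}\label{select}
Under the hypotheses of Lemma~\ref{count}, there are elements $x_\alpha,z_\alpha\in Q$, indexed by the ordinals $\alpha<\delta$, that together form an independent family and satisfy
$$Q=\sum_{\alpha<\delta}\Lambda x_\alpha+bB\quad\mbox{for all }b\in B\setminus N.$$
\end{lem}

\begin{proof}
Regard $\delta$ as an initial ordinal. By Lemma~\ref{count} there is a list of pairs $(c_\alpha,y_\alpha)\in C\times Q$, $\alpha<\delta$, such that for each $c\in C$ the elements $y_\alpha$ with $c_\alpha=c$ generate $Q/cB$ over $\Lambda$. It suffices to choose the independent family so that $x_\alpha\in y_\alpha+c_\alpha B$ for all $\alpha$. Indeed, the displayed equation then holds for $b\in C$, and hence for all $b\notin N$ by Lemma~\ref{count}(1).

Suppose that $x_\beta$ and $z_\beta$ have been chosen for $\beta<\alpha$. Let $W$ be the subspace of $\Omega_F$ spanned by $d\bar y_\alpha$, $d\bar c_\alpha$, and the $d\bar x_\beta$ and $d\bar z_\beta$ with $\beta<\alpha$. Then $\dim W<\delta$. Since $d(S)$ spans $\Omega_F$, there is $b\in B$ with $d\bar b\notin W$. Put $x_\alpha=y_\alpha+c_\alpha b$. As $\bar c_\alpha\ne0$,
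$$d\bar x_\alpha=d\bar y_\alpha+\bar b\,d\bar c_\alpha+\bar c_\alpha\,d\bar b\notin W.$$
The space $W+Fd\bar x_\alpha$ still has dimension less than $\delta$, so we can choose $z_\alpha\in B$ with $d\bar z_\alpha$ outside it. This completes the recursion.
\end{proof}

\begin{thm}\label{main}
If $S$ has enough differentials and $B$ is an admissible thickening of $S$, then $S$ has a subring $R$ modeled on $B$. This ring is Noetherian, and $R\subseteq S$ is subintegral.
\end{thm}

\begin{proof}
Choose the $x_\alpha$ as in Lemma~\ref{select}. By Lemma~\ref{lift}, some coefficient field $E$ contains $\Lambda$ and all the $x_\alpha$. Then $E$ is dense. Apply Lemma~\ref{dense} and Theorem~\ref{basic}.
\end{proof}

Together with Theorem~\ref{basic}, this proves the first half of (1.1). The same selection produces strongly twisted subrings, and here $S$ need not be Noetherian.

\begin{thm}\label{twisted}
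Suppose that $S$ has enough differentials, and let $K$ be a torsion-free $S$-module. Then $S$ has a subring strongly twisted by $K$ if and only if $K$ has rank at most $\delta$.
\end{thm}

\begin{proof}
Condition (b) makes $FK$ a quotient of $\Omega_F$, so the bound is necessary. Conversely, apply Lemma~\ref{select} with $B=S$. By independence there is a derivation $D:F\to FK$ that kills every $x_\alpha$ and maps the $z_\alpha$ onto a spanning set of $FK$. It also kills $\Lambda$. Hence $F=\Ker D+sS$ for all $0\ne s\in S$, and $D$ strongly twists $S\cap D^{-1}(K)$ by $K$.
\end{proof}

The hypotheses of \cite[Theorem 3.5]{OlbCounter} and \cite[Theorem 1.5]{OlbMono} imply $\delta=|F|\geq\gamma$, so Theorem~\ref{twisted} contains both results.

\begin{exmp}
Let $d\geq1$ and $S=\mathbb C[X_1,\ldots,X_d]$, and let $A$ be any finite-dimensional local $\mathbb C$-algebra. Take $B=A[X_1,\ldots,X_d]$. We obtain a Noetherian domain $R$ with normalization $S$ whose completion at every maximal ideal is isomorphic to $A[[X_1,\ldots,X_d]]$.
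\end{exmp}

\section{Necessity of the condition on differentials}

We first check that strongly twisted subrings are a special case of modeled ones. This is a variant of \cite[Theorem 4.6]{OlbCounter}.

\begin{lem}\label{compare}
A subring $R$ of $S$ that is strongly twisted by $K$ is modeled on $B=S\star K$.
\end{lem}

\begin{proof}
Let $D$ strongly twist $R$. The graph $E$ of $D$ is a coefficient field of $Q=F\star FK$, and $E\cap B$ has image $R$. By Lemma~\ref{dense} it suffices to show that $E$ is dense.

Let $E_0$ be the field $\Ker D$, and put $A=S\cap E_0$. By (c), $S=A+sS$ for all $s\ne0$. As in the proof of Lemma~\ref{dense}, it follows that $sS\cap A\ne0$. Given $x\in F$, we can therefore choose $0\ne a\in A$ with $ax\in S\subseteq E_0+asS$. Dividing by $a$ shows that $F=E_0+sS$ for all $s\neq0$. Also, by (\ref{power}), every ideal of $B$ not contained in $N$ contains $(a,0)$ for some $0\ne a\in A$.

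Fix such an element $a$. Since $F=E_0+aS$, we have $D(F)=D(aS)$. For $x\in F$, choose $0\ne s\in S$ with $sD(x)\in aK$. Then
$$F\cdot D(x)=E_0D(x)+sS\,D(x)\subseteq D(F)+aK.$$
So (b) gives $FK=D(aS)+aK$. Now let $(x,y)\in Q$, and write $x=e+as$ and $y=D(as')+ak$, with $e\in E_0$, $s,s'\in S$ and $k\in K$. Then
$$(x,y)=(e+as',D(e+as'))+(a,0)(s-s',k)\in E+(a,0)B.\qedhere$$
\end{proof}

The next theorem completes the proof of (1.1).

\begin{thm}\label{sharp}
Let $S$ be Noetherian, and suppose that $S$ has characteristic $0$ or is Japanese. The following are equivalent.
\begin{itemize}
\item[(1)] $S$ has enough differentials.
\item[(2)] For every admissible thickening $B$, some subring of $S$ is modeled on $B$.
\item[(3)] For every torsion-free module $K$ of finite rank, some subring of $S$ is strongly twisted by $K$.
\item[(4)] For every $m\ge1$, some subring of $S$ is modeled on $S\star S^{\oplus m}$.
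\end{itemize}
\end{thm}

\begin{proof}
Theorems~\ref{main} and~\ref{twisted} show that (1) implies (2) and (3). Clearly (2) implies (4), and (3) implies (4) by Lemma~\ref{compare}.

Assume (4), and let $R$ be modeled on $B=S\star S^{\oplus m}$ by $f$. The map $f$ extends to a homomorphism $F\to Q=F\star F^{\oplus m}$, which has the form $x\mapsto(x,D(x))$ for a derivation $D$. Every element of $Q$ is $b/f(c)$ for some $b\in B$ and $0\ne c\in R$, and $b\in f(R)+f(c)B$. Hence $Q=f(F)+B$. Applying this to the elements $(0,y)$ gives
\begin{equation}\label{onto}
F^{\oplus m}=D(S)+S^{\oplus m}.
\end{equation}
Let $V$ be the $F$-span of $D(S)$. Then $F^{\oplus m}/V$ is an $F$-vector space that is finitely generated over $S$, so it is zero. Thus $\delta\ge m$ for every $m$, and $\delta$ is infinite. In characteristic $0$ this gives $\delta=|F|\ge\gamma$.

Suppose that $S$ is Japanese of characteristic $p$. The finite subsets of a $p$-basis generate $\delta$ finite extensions $L$ of $F^p$ whose union is $F$. Each $S\cap L$ is integral over the Noetherian Japanese domain $S^p\cong S$, and so is a finite $S^p$-module. Hence $S$ is generated over $S^p$ by at most $\delta$ elements. Take $m=1$. Since $D$ is $S^p$-linear, (\ref{onto}) shows that $F$ is generated over $S$ by at most $\delta$ elements.
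\end{proof}

\begin{exmp}
Let $L$ be an uncountable perfect field of characteristic $p$, let $k=L(t_1,t_2,\ldots)$, and let $S=k[X_1,\ldots,X_d]_{(X_1,\ldots,X_d)}$. Then $\delta=\aleph_0<|F|$, so the earlier existence theorems do not apply. If $d=1$, then $\gamma=\aleph_0$, and every admissible thickening is realized. If $d\ge2$, then $S$ has uncountably many height one primes, while an element of $F$ has poles along only finitely many. So $\gamma>\delta$, and all the statements of Theorem~\ref{sharp} fail.
\end{exmp}

\section{Reductions, Hilbert functions and local cohomology}

The standing assumption for this section is the following.

\begin{quote}{\it $S$ is a local Noetherian domain with residue field $k$; $B$ is an admissible thickening of $S$ with kernel $N$; and $R$ is a subring of $S$ modeled on $B$.}\end{quote}

By Theorem~\ref{basic}, $R$ is a local Noetherian ring with residue field $k$. If $M$ is its maximal ideal, then $MB$ and $MS$ are the maximal ideals of $B$ and $S$. An ideal $J\subseteq I$ is a {\it reduction} of $I$ if $I^{m+1}=JI^m$ for some $m\ge0$, and the least such $m$ is its {\it reduction number}. The minimum of these numbers over the minimal reductions of $I$ is denoted $r(I)$. We say that $I$ is {\it contracted} if $I=IS\cap R$.

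\begin{thm}\label{transfer}
Let $I$ and $J$ be nonzero ideals of $R$.
\begin{itemize}
\item[(1)] The natural map $I/JI\to IB/JIB$ is bijective, and $R[It]/JR[It]\cong B[It]/JB[It]$ as graded rings. So $I$ and $IB$ have the same number of generators, fiber cone, associated graded ring and Hilbert functions.
\item[(2)] Extension to $B$ is an order-preserving bijection from the reductions of $I$ to those of $IB$, and it preserves reduction numbers. So $r(I)=r(IB)$.
\item[(3)] $H^i_I(R)\cong H^i_I(B)$ as $R$-modules for all $i\geq0$.
\item[(4)] $I$ is contracted if and only if $N\subseteq IB$.
\item[(5)] If $B$ is Noetherian and $J$ is $M$-primary, then $e(J,R)=e(JS,S)\cdot\length(B_N)$.
\end{itemize}
\end{thm}

\begin{proof}
(1) The isomorphism $R/JI\to B/JIB$ carries $I/JI$ onto $IB/JIB$. Apply this to each power of $I$.

(2) A reduction of $IB$ contains a power of $IB$, so it is not contained in $N$. The bijection of Theorem~\ref{basic}(2) preserves products, and it and its inverse preserve inclusions.

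(3) A nonzero element of $I$ acts bijectively on $B/f(R)$, and hence on the $I$-torsion modules $H^i_I(B/f(R))$. These modules therefore vanish, and the long exact sequence gives (3).

(4) The ideal $IS\cap R=f^{-1}(IB+N)$ corresponds to $IB+N$ under Theorem~\ref{basic}(2).

(5) By (1), $e(J,R)=e(JB,B)$. Apply the associativity formula \cite[Theorem 14.7]{Ma}.
\end{proof}

For graded thickenings the invariants can be read off from $S$-modules. Write $H_{J,L}(m)=\length J^mL/J^{m+1}L$ for $m\ge0$, and $H_{J,L}(m)=0$ for $m<0$.

\begin{cor}\label{graded}
Suppose that $B=K_0\oplus\cdots\oplus K_\nu$ is graded, with $K_0=S$ and $N=K_1\oplus\cdots\oplus K_\nu$, and that $K_1$ generates $B$ as an $S$-algebra. If $I\subseteq J$ are nonzero proper contracted ideals of $R$, then there is an isomorphism of graded rings
$$R[It]/JR[It]\cong\bigoplus_{j=0}^{\nu}\big(K_j[It]/JK_j[It]\big)(-j),$$
where $I$ and $J$ act on $K_j$ through $S$ and the product is induced by that of $B$. In particular, if $J$ is $M$-primary, then $H_{J,R}(m)=\sum_jH_{JS,K_j}(m-j)$.
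\end{cor}

\begin{proof}
By Theorem~\ref{transfer}(4), $IB=IS\oplus N$ and $JB=JS\oplus N$. Also $N^i=\bigoplus_{j\ge i}K_j$. For $j\le m$, the components of degree $j$ of $I^mB$ and $JI^mB$ are therefore $I^{m-j}K_j$ and $JI^{m-j}K_j$; the second calculation uses $I\subseteq J$. For $j>m$, both components equal $K_j$. Now apply Theorem~\ref{transfer}(1), taking $I=J$ for the last assertion.
\end{proof}

When $\nu=1$, this gives the fiber cone of \cite[Theorem 3.2]{OlbSub} for strongly twisted subrings. For a regular ring $S$ and a free module $K_1$ of rank $h_1$, it gives the Hilbert series $(1+h_1t)/(1-t)^d$. Allowing $\nu$ to be arbitrary yields every series that is possible for a Cohen--Macaulay associated graded ring.

\begin{cor}
Let $S$ be a regular local ring of dimension $d\ge1$ with enough differentials and infinite residue field $k$. The following are equivalent for a polynomial $h(t)$.
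\begin{itemize}
\item[(1)] There is a local Noetherian subring $(R,M)$ of $S$, with $R\subseteq S$ subintegral, such that $\gr_M(R)$ is Cohen--Macaulay with Hilbert series $h(t)/(1-t)^d$.
\item[(2)] $h(t)$ is the Hilbert series of an Artinian standard graded $k$-algebra.
\end{itemize}
In this case $R$ has multiplicity $h(1)$, and $r(M)=\deg h$.
\end{cor}

\begin{proof}
Assume (1), and let $J$ be a minimal reduction of $M$. As $k$ is infinite, $J$ is generated by $d$ elements whose initial forms are a linear system of parameters of $\gr_M(R)$. These forms are a regular sequence, so the quotient by them has Hilbert series $h(t)$. This proves (2). By Nakayama's Lemma, $M^{m+1}=JM^m$ exactly when this quotient vanishes in degree $m+1$. Hence $r(M)=\deg h$.

Assume (2). By Macaulay's theorem \cite[Theorem 4.2.10]{BH}, $h(t)$ is the Hilbert series of $A=k[Z_1,\ldots,Z_e]/\mathfrak a$ for a monomial ideal $\mathfrak a$. Let $B$ be the quotient of $S[Z_1,\ldots,Z_e]$ by the same monomials. It is a finite free $S$-module and a thickening of $S$. Let $R$ be modeled on $B$. By Corollary~\ref{graded}, $\gr_M(R)\cong A[X_1,\ldots,X_d]$.
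\end{proof}

\section{Subrings of a complete local domain}

In this section and the next we assume:

\begin{quote}{\it $(S,\m)$ is a local Noetherian domain with residue field $k$; $T$ is a complete local Noetherian ring; and $\phi:T\to\wh S$ is a local homomorphism.}\end{quote}

Let $R$ be a Noetherian subring of $S$ such that $R\subseteq S$ is integral and birational. Then $R$ is local, say with maximal ideal $M$. We say that $R$ {\it realizes} $\phi$ if there is an isomorphism $\wh R\cong T$ under which the canonical map $\wh R\to\wh S$ becomes $\phi$. We begin with two restrictions on $\phi$ that do not need $S$ to be complete.

\begin{lem}\label{kernel}
If $R$ realizes $\phi$, then $S/MS$ has finite length over $R$, the map $\phi$ is finite, and $\Ker\phi$ is nilpotent.
\end{lem}

\begin{proof}
The ideal $MS$ is $\m$-primary. By the Mori--Nagata theorem \cite[(33.10)]{Na}, the residue fields of the normalization of $R$ are finite over the corresponding residue fields of $R$. So $k$ is finite over $R/M$. Thus $\wh S/M\wh S=S/MS$ has finite length over $R$, and $\wh S$ is finite over $T=\wh R$ \cite[Theorem 8.4]{Ma}.

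Let $t\in\Ker\phi$ and $m\ge1$. Write $t=r+u$, with $r\in R$ and $u\in M^mT$. Then $r\in M^m\wh S\cap S=M^mS$, so $r$ is integral over the ideal $M^m$ \cite[Proposition 1.6.1]{HS}. Hence $t$ is integral over $M^mT$ for every $m$. If $P$ is a minimal prime of $T$, some discrete valuation ring dominates $T/P$ \cite[Theorem 6.3.3]{HS}. The image of $t$ in it has value at least $m$ for every $m$, so $t\in P$. Therefore $t$ is nilpotent.
\end{proof}

\begin{lem}\label{rigid}
If $R$ realizes $\phi$ and $\Omega_S$ is finitely generated, then $S$ is finite over $R$, and so $\phi$ is injective.
\end{lem}

\begin{proof}
After adjoining finitely many elements of $S$ to $R$, and changing $T$ and $\phi$ accordingly, we may assume that $\Omega_{S/R}=0$ and, by Lemma~\ref{kernel}, that $S=R+MS$. We show that then $R=S$.

By Nakayama's Lemma $\phi$ is surjective. Let $N=\Ker\phi$ and $U=S\otimes_RT$. By flatness, $T\subseteq U\subseteq F\otimes_RT$. Let $N'$ be the kernel of the map $U\to\wh S$ given by $s\otimes t\mapsto s\phi(t)$. Then $U=T+N'$ and $T\cap N'=N$. Moreover $N'$ lies in the kernel $F\otimes_RN$ of $F\otimes_RT\to F\otimes_R\wh S$, so it is nilpotent. We have
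$$U/(NU+N'^2)=(T/N)\star\big(N'/(NU+N'^2)\big),$$
and projection to the second summand gives a surjective $T$-linear derivation on $U$. But $\Omega_{U/T}=\Omega_{S/R}\otimes_RT=0$. Hence $N'=NU+N'^2$, and so $N'=NU$. Now $U=T+NU$ with $N$ nilpotent, so $U=T$. By faithful flatness, $R=S$.
\end{proof}

This gives a dichotomy when $S$ is essentially of finite type over a field of characteristic $0$. If $F$ has infinite transcendence degree over $\mathbb Q$, every admissible thickening is realized. Otherwise $\Omega_S$ is finitely generated, and $S$ is finite over every Noetherian subring over which it is integral and birational. Complete rings behave in the same way in all characteristics.

\begin{lem}\label{dichotomy}
Suppose that $S$ is complete. If $\ch S=p>0$ and $[k:k^p]<\infty$, then $\Omega_S$ is finitely generated. In all other cases $\delta=|F|$, so $S$ has enough differentials.
\end{lem}

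\begin{proof}
In characteristic $0$, the field $F$ is uncountable, so $\delta=|F|$. Suppose that $\ch S=p$. By Cohen's structure theorem, $S$ is finite over a subring $A=k[[X_1,\ldots,X_d]]$ with $d\ge1$. If $[k:k^p]<\infty$, then $S$ is finite over $A^p$, hence over $S^p$, and $\Omega_S$ is finitely generated.

Otherwise, choose $t_0,t_1,\ldots\in k$ linearly independent over $k^p$. For $0\ne u\in X_1A$, put
$$g_u=\sum_{i\ge0}t_iu^{pi}\in A.$$
We claim that the $g_u$ are linearly independent over $A^p$. Suppose that $\sum_{j=1}^ma_j^pg_{u_j}=0$, with $a_j\in A$ and the $u_j$ distinct. Then
$$\sum_{i\ge0}t_i\Big(\sum_{j=1}^ma_ju_j^i\Big)^p=0.$$
Fix $i$, and choose a $k^p$-linear map $k\to k^p$ that sends $t_i$ to $1$ and every other $t_l$ to $0$. Applied to coefficients, it defines a continuous $A^p$-linear map $A\to A$. Hence $\sum_ja_ju_j^i=0$ for all $i\geq0$. By the Vandermonde determinant, every $a_j$ is $0$.

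So the quotient field $L$ of $A$ satisfies $[L:L^p]=|L|$. Since $F/L$ is finite, $[F:F^p]=|F|$, and a $p$-basis of $F$ has cardinality $|F|$.
\end{proof}

\begin{thm}\label{complete}
Suppose that $S$ is complete, and let $S_0=\phi(T)$. Then some subring of $S$ realizes $\phi$ if and only if
\begin{itemize}
\item[(1)] $\Ker\phi$ is the only associated prime of $T$, and $\ch T=\ch S$;
\item[(2)] $S_0\subseteq S$ is finite and birational; and
\item[(3)] $\phi$ is injective in case $\ch S=p>0$ and $[k:k^p]<\infty$.
\end{itemize}
When these conditions hold, the subring $R$ can be chosen so that $R\subseteq S_0$ is subintegral.
\end{thm}

\begin{proof}
Suppose that $R$ realizes $\phi$. Then $R\subseteq S_0\subseteq S$, so (2) follows from Lemma~\ref{kernel}. Statement (3) follows from Lemmas~\ref{rigid} and~\ref{dichotomy}. Also $\ch T=\ch R=\ch S$. Let $P$ be an associated prime of $T$. It contains the nilpotent ideal $\Ker\phi$, and $P\cap R=0$ by flatness. Thus $\phi(P)$ is an ideal of $S_0$ meeting $R$ in $0$. Since $S_0\subseteq F$, we get $\phi(P)=0$. This proves (1).

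Conversely, assume (1)--(3). The ring $S_0$ is a complete local domain of positive dimension. If $\phi$ is injective, take $R=S_0$. Suppose that it is not. The residue field $k_0$ of $S_0$ has finite index in $k$, so $[k_0:k_0^p]=[k:k^p]$ in characteristic $p$. By (3) and Lemma~\ref{dichotomy}, $S_0$ has enough differentials. By (1), $T$ is a Noetherian thickening of $S_0$. Theorem~\ref{main} gives a Noetherian subring $R$ of $S_0$, with $R\subseteq S_0$ subintegral, that is modeled on $T$ by a map $f$. By Theorem~\ref{basic}(2), $f$ induces an isomorphism $\wh R\to T$. Since $\phi\circ f$ is the inclusion of $R$ in $S$, continuity shows that $R$ realizes $\phi$. The extension $R\subseteq S$ is integral and birational by (2).
\end{proof}

\begin{cor}
Statement {\rm (1.2)} holds.
\end{cor}

\begin{proof}
If $T$ is the completion of a local Noetherian domain with normalization $S$, apply the theorem to the canonical map $T\to S$. Conversely, assume (i)--(iii). The normalization of the complete local domain $T/P$ is finite \cite[(32.1)]{Na}, so the theorem applies to $T\to T/P\to S$. A ring realizing this map has normalization $S$.
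\end{proof}

\begin{exmp}
Let $S$ be $\mathbb C[[X_1,\ldots,X_d]]$ with $d\ge1$, or $\mathbb Z_p[[X_1,\ldots,X_d]]$ with $d\geq0$. Then every Cohen--Macaulay complete local ring $T$ with $T_{\rm red}\cong S$ is the completion of a local Noetherian domain with normalization $S$. In characteristic $p$, it is shown in \cite{OlbAR} that $k[[X]]$ is the normalization of an analytically ramified local Noetherian domain when $[k:k^p]$ is uncountable, and that it is not when $k$ is perfect. By (1.2), the exact condition, in any positive number of variables, is that $[k:k^p]$ be infinite.
\end{exmp}

\section{Subrings of a one-dimensional local domain}

If $S$ is not complete, a nilpotent extension of $\wh S$ need not be the completion of a Noetherian thickening of $S$. In dimension one we can use a non-Noetherian admissible thickening instead.

\begin{thm}\label{one}
Suppose that $\dim S=1$ and that $\delta$ is infinite. Then some subring of $S$ realizes $\phi$ if and only if
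\begin{itemize}
\item[(1)] $T$ is Cohen--Macaulay of dimension one, and $\ch T=\ch S$;
\item[(2)] $\Ker\phi$ is nilpotent; and
\item[(3)] the $T$-module $\wh S/\phi(T)$ has finite length.
\end{itemize}
If in addition $\phi$ is surjective, the subring $R$ can be chosen so that $R\subseteq S$ is subintegral.
\end{thm}

\begin{proof}
Suppose that $R$ realizes $\phi$. Then $R$ is a one-dimensional domain, which gives (1), and (2) holds by Lemma~\ref{kernel}. By that lemma and Nakayama's Lemma, finitely many elements of $S$ generate $\wh S$ over $T$. A common denominator $0\ne c\in R$ for them annihilates $\wh S/\phi(T)$. Since $T/cT$ is Artinian, (3) follows.

Conversely, assume (1)--(3), and put $T_0=\phi(T)$ and $S_0=S\cap T_0$. By (3), $\wh S$ is finite over $T_0$, and $T_0$ contains $\m^l\wh S$ for some $l\geq1$. Since $\wh S=S+\m^i\wh S$ for all $i$, we have
\begin{equation}\label{approx}
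T_0=S_0+\m^i\wh S\quad\mbox{for all }i\ge l.
\end{equation}
Thus $S/\m^l=\wh S/\m^l\wh S$ is finite over $T_0/\m^l\wh S=S_0/\m^l$, and so $S$ is finite over $S_0$. By the Eakin--Nagata theorem \cite[Theorem 3.7]{Ma}, $S_0$ is a one-dimensional local Noetherian domain. It contains $\m^l$, so it has quotient field $F$. As $F=S_0[1/s]$ for any nonzero nonunit $s$ of $S_0$, we have $\gamma(S_0)=\aleph_0$. Hence $S_0$ has enough differentials.

Let $B=\phi^{-1}(S_0)$ and $N=\Ker\phi$. We claim that $B$ is an admissible thickening of $S_0$. Let $b\in B\setminus N$ and $s=\phi(b)$. The element $s$ lies in no nonmaximal prime of $\wh S$, and $\Spec\wh S\to\Spec T$ is surjective by (2) and (3). So $b$ lies in no minimal prime of $T$, and by (1) it is a nonzerodivisor. Next, $sT_0\supseteq s\m^l\wh S\supseteq\m^i\wh S$ for large $i$. Thus (\ref{approx}) gives $T_0=S_0+sT_0$, and hence $T=B+bT$. Finally, if $t\in T$ and $bt\in B$, then $s\phi(t)\in S\cap s\wh S=sS$. So $\phi(t)\in S\cap T_0$, that is, $t\in B$. Therefore $B/bB\cong T/bT$, which proves the claim.

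By Theorem~\ref{main}, there is a Noetherian subring $R$ of $S_0$, with $R\subseteq S_0$ subintegral, that is modeled on $B$ by a map $f$. For a nonzero nonunit $c$ of $R$, this map induces isomorphisms $R/c^mR\cong T/f(c)^mT$ for all $m$. The ideals $cR$ and $f(c)T$ are primary to the maximal ideals, so $\wh R\cong T$. Since $\phi\circ f$ is the inclusion, $R$ realizes $\phi$. If $\phi$ is surjective, then $S_0=S$.
\end{proof}

Theorems~\ref{complete} and~\ref{one} might suggest the following statement: if $S$ has enough differentials, then a surjection $\phi$ with nilpotent kernel is realized provided that $\ch T=\ch S$ and every associated prime of $T$ lies over the zero ideal of $S$. This is false in dimension $3$.

\begin{exmp}\label{counter}
Let $k=\mathbb Q(t_1,t_2,\ldots)$ and $S=k[X,Y,Z]_{(X,Y,Z)}$. Then $S$ is countable and has enough differentials. Let $\mathcal P$ be the set of primes of $\wh S$ that are minimal over $\mathfrak q\wh S$ for some nonmaximal prime $\mathfrak q$ of $S$. This is a countable set of nonmaximal primes, each of which is closed and nowhere dense in $\m\wh S$. By Baire's theorem, some $g\in\m\wh S$ lies in none of them; this is the usual countable prime avoidance argument. Put
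$$T=\wh S\star(\wh S/g\wh S),$$
and let $\phi$ be the projection. In the factorial ring $\wh S$, the element $g$ is relatively prime to every nonzero element of $S$. So every associated prime of $T$ lies over the zero ideal of $S$. Also $T$ has dimension $3$ and depth $2$.

Suppose that $R$ realizes $\phi$, and let $\mathfrak p$ be a nonmaximal prime of $R$. Choose a prime $\mathfrak q$ of $S$ over $\mathfrak p$, and then $P\in\mathcal P$ minimal over $\mathfrak q\wh S$. The prime $P'=\phi^{-1}(P)$ lies over $\mathfrak p$. Since $g\notin P$, the ring $T_{P'}\cong\wh S_P$ is regular, and so $R_{\mathfrak p}$ is regular by flat descent \cite[Theorem 23.7]{Ma}. As $R$ has depth $2$, it is normal by Serre's criterion. Hence $R=S$, which is impossible because $T$ is not reduced.
\end{exmp}

\end{document}
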